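# The Chow polynomials of uniform matroids count Schubert matroids: a proof from the definitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoster proved Ferroni's conjecture that the Chow and augmented Chow polynomials of a uniform matroid count Schubert matroids of large cogirth. We give a short, self-contained proof that treats both polynomials at once. It consists of three inequalities that close into a cycle. It uses no known basis or formula for the Chow ring, and it does not compute either side of the identity.

## 1. Introduction

Fix $1\le k\le n$ and let $E=[n]$. The proper flats of the uniform matroid $U_{k,n}$ are the sets $F\subseteq E$ with $|F|<k$. Let $P$ be the polynomial ring over $\mathbb Q$ with one variable $x_F$ for each such set, including $F=\varnothing$. Let $J$ be the ideal generated by the products $x_Fx_G$ with $F,G$ incomparable. For $a\in E$ put $y_a=\sum_{F\not\ni a}x_F$. The *augmented Chow ring* and the *Chow ring* of $U_{k,n}$ are

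$$
A=P\big/\big(J+(x_Fy_a: a\notin F)\big),\qquad
\underline A=P\big/\big(J+(y_a:a\in E)\big).
$$

These are the rings of [BHMPW, §1]. Eliminating $x_\varnothing$ from $\underline A$ gives its usual presentation. Their Hilbert series are the *augmented Chow polynomial* $\mathrm H_{U_{k,n}}(x)$ and the *Chow polynomial* $\underline{\mathrm H}_{U_{k,n}}(x)$.

Let $w=w_1\cdots w_n$ be a permutation of $E$, and let $I=\{i_1<\dots<i_m\}\subseteq[n]$ be a set of positions. The *Schubert matroid* $S(w,I)$ is the matroid on $E$ with bases

$$
\{w_{j_1},\dots,w_{j_m}\},\qquad j_1<\dots<j_m,\quad j_t\ge i_t\ \text{ for all }t.
$$

Different pairs $(w,I)$ can give the same matroid, which is then counted once. The *cogirth* of a matroid is the least size of a circuit of its dual. Equivalently, it is the least size of a set that meets every basis. It is infinite in rank $0$.

**Theorem 1** (Hoster [Ho], conjectured by Ferroni).

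1. *For $0\le m\le k$, the coefficient of $x^m$ in $\mathrm H_{U_{k,n}}(x)$ is the number of Schubert matroids on $E$ of rank $m$ and cogirth greater than $n-k$.*
2. *For $1\le m\le k$, the coefficient of $x^{m-1}$ in $\underline{\mathrm H}_{U_{k,n}}(x)$ is the number of these matroids that are loopless.*

### Previous work

For $k=n$, part 2 is due to Hampe [Ha] and part 1 to Eur, Huh and Larson [EHL].

Hoster's proof starts from Stump's $\gamma$-expansion [St]. That theorem rests on the Poincaré-extended $\mathbf{ab}$-index and on formulas that [FMSV] derives from the Feichtner–Yuzvinsky Gröbner basis [FY]. Hoster specializes it using an $R$-labeling, passes to a multivariate refinement, and extracts coefficients. She then counts Schubert matroids by an orbit–stabilizer argument and compares the two answers.

Binder [Bi] recently reproved Hoster's monomial formula for $\underline{\mathrm H}_{U_{k,n}}$. He constructs a basis of $\underline A$ using Koszul homology, a long exact sequence and Gröbner theory. Binder and Vecchi [BV] extend this basis to $A$. To reach Theorem 1 from these bases, one must still count the Schubert matroids.

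One could also combine the basis theorem of [FY] or of Backman, Eur and Simpson [BES], and its augmented version (see [La]), with the classification of matroids by cyclic flats [BdM]. On that route the Hilbert series is supplied by the cited basis theorem.

### What is new

The contribution of this paper is the proof. We identify the dual of a graded piece of either ring with a space $W$ of functions on flags, and show that

$$
\dim W\ \le\ \#\{\text{reduced pairs }(w,I)\}\ \le\ \#\{\text{matroids in Theorem 1}\}\ \le\ \dim W. \tag{1}
$$

Each inequality has a short elementary proof. Because the cycle closes, none of the three converse inequalities needs an argument of its own. The only prerequisites are linear algebra and the basic properties of rank and closure in a matroid. Hoster's explicit formulas follow in a few lines (Section 5).

Several ingredients are known.

- Lemma 2 is a form of the standard duality between Chow rings and Minkowski weights; see [FMSS] and [AHK, §5], and compare the localization lemma of [AP]. We include a direct proof.
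- The description of Schubert matroids by flags goes back to Crapo; see [CS].
- The weights in Step 3 are Bergman classes. Their independence is known from [Ha, EHL], and related triangularity arguments appear in [CS, BES, La].
- Up to reversing the order of $E$, the flags of our reduced pairs are those indexing the "retral" bases of [Bi, BV]. The same descent condition occurs in Hoster's coefficient extraction.

## 2. Flags

An *$m$-flag* is a chain $\sigma=\{F_1\subsetneq\dots\subsetneq F_m\}$ of subsets of $E$, each of size less than $k$. We allow $F_1=\varnothing$, and we put $F_{m+1}=E$. The *gaps* of $\sigma$ are the $m$ nonempty sets $F_{t+1}\setminus F_t$, for $1\le t\le m$.

Theorem 1 is trivial for $m=0$, so fix $m\ge1$. We prove both parts together, using the following convention.

> **For part 2, allow throughout only flags containing $\varnothing$, sets $I$ containing $1$, and loopless matroids.**

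### The ring in terms of flags

A *weight* is a function $c$ from $m$-flags to $\mathbb Q$. It is *balanced* if, for every $(m-1)$-flag $\tau$ and all $a,b$ in a common gap $K'\setminus K$ of $\tau$,

$$
\sum_{G:\ a\in G,\ b\notin G}c(\tau\cup\{G\})\ =\sum_{G:\ b\in G,\ a\notin G}c(\tau\cup\{G\}). \tag{2}
$$

The sums run over those $G$ for which $\tau\cup\{G\}$ is a flag. Any such $G$ satisfies $K\subsetneq G\subsetneq K'$. Let $W$ be the vector space of balanced weights.

**Lemma 2.** *The space $W$ is dual to $A^m$ in part 1, and to $\underline A^{m-1}$ in part 2.*

This standard fact is proved in Section 4.

### Schubert matroids in terms of flags

A matroid on $E$ has cogirth greater than $n-k$ exactly when every $k$-set contains a basis. For $S(w,I)$ this happens exactly when $I\subseteq[k]$. Indeed, if $\{w_1,\dots,w_k\}$ contains a basis, then $i_m\le k$. Conversely, if $i_m\le k$, then the last $m$ elements of any $k$-set have positions $j_t\ge k-m+t\ge i_t$, so they form a basis.

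From now on, a *pair* is a pair $(w,I)$ with $I\subseteq[k]$ and $|I|=m$. Its flag $\sigma(w,I)$ has the members

$$
F_t=\{w_1,\dots,w_{i_t-1}\},\qquad 1\le t\le m.
$$

Every $m$-flag arises in this way. An $m$-set $B$ is a basis of $S(w,I)$ exactly when

$$
|B\cap F_t|\le t-1\qquad\text{for }1\le t\le m. \tag{3}
$$

So the matroid depends only on $\sigma=\sigma(w,I)$, and we also denote it by $S(\sigma)$.

By (3), choosing one element from each gap of $\sigma$ gives a basis. Hence $F_t$ has rank $t-1$. If $e\notin F_t$, then such a basis chosen through $e$ has $t$ elements in $F_t\cup\{e\}$. Therefore

$$
F_t\text{ is a flat of }S(\sigma)\text{ of rank }t-1. \tag{4}
$$

In particular, $F_1$ is the set of loops. Thus the three restrictions in our convention agree. In either part, the matroids to be counted form the set

$$
\mathcal S=\{S(\sigma):\sigma\text{ an $m$-flag}\}.
$$

## 3. Proof of Theorem 1

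A *descent* of $w$ is a position $p$ with $w_p>w_{p+1}$. Call a pair $(w,I)$ *reduced* if

$$
p\notin I\quad\text{and}\quad p+1\in I\qquad\text{for every descent $p$ of $w$.}
$$

Let $\mathcal R$ be the set of reduced pairs. We prove the three inequalities in (1).

### Step 1: $\dim W\le|\mathcal R|$

It suffices to show that every nonzero $c\in W$ is nonzero on the flag of some reduced pair. Among the pairs with $c(\sigma(w,I))\neq0$, take those that maximize $\sum_t|F_t|$. Among these, take one with $w$ lexicographically least. We claim that it is reduced.

Suppose that $a=w_p>w_{p+1}=b$, and let $w'$ be $w$ with $a$ and $b$ swapped. By minimality, $c(\sigma(w',I))=0$. So the swap changes the flag, which means that $p+1\in I$.

Suppose that also $p\in I$. Then $\sigma(w,I)$ contains both $K=\{w_1,\dots,w_{p-1}\}$ and $K\cup\{a\}$. Delete $K\cup\{a\}$ to get a flag $\tau$. The elements $a,b$ lie in the gap of $\tau$ just above $K$, so (2) applies. By maximality, all terms with $|G|>|K|+1$ vanish. What remains is $c(\sigma(w,I))=c(\sigma(w',I))$, a contradiction. Hence $p\notin I$.

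### Step 2: $|\mathcal R|\le|\mathcal S|$

We recover a reduced pair $(w,I)$ from its matroid. Let $\beta(e)$ be the number of bases containing $e$, and let $a=w_p$ and $b=w_{p+1}$. Replacing $a$ by $b$ injects the bases containing $a$ but not $b$ into the bases containing $b$ but not $a$. Thus $\beta(a)\le\beta(b)$. If $a>b$, then $p\notin I$ and $p+1\in I$. The injection then misses the basis $\{w_i:i\in I\}$, so $\beta(a)<\beta(b)$.

Hence $w$ lists $E$ by increasing $\beta$, with ties broken by the natural order. This determines $w$. Then $I$ is determined as the set of positions of the basis that is lexicographically first with respect to $w$.

### Step 3: $|\mathcal S|\le\dim W$

For $N\in\mathcal S$, let $c_N(\sigma)=1$ if all members of the $m$-flag $\sigma$ are flats of $N$, and let $c_N(\sigma)=0$ otherwise. In the first case the members have ranks $0,1,\dots,m-1$.

*The weight $c_N$ is balanced.* Both sides of (2) vanish unless $\tau$ consists of flats of $N$ and $\operatorname{rk}K'=\operatorname{rk}K+2$. In that case each $e\in K'\setminus K$ lies in exactly one flat strictly between $K$ and $K'$, namely the closure $G_e$ of $K\cup\{e\}$. We have $|G_e|<k$, because every $k$-set contains a basis. So both sides of (2) equal $1$ if $G_a\ne G_b$, and both equal $0$ otherwise.

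*The weights $c_N$ are linearly independent.* By (4), $c_{S(\sigma)}(\sigma)=1$. By (3), if $c_N(\sigma)=1$, then every basis of $N$ is a basis of $S(\sigma)$. Suppose that $\sum_N\lambda_Nc_N=0$ is a nontrivial relation. Among the matroids with nonzero coefficient, choose $S(\sigma)$ with the fewest bases. Evaluating the relation at $\sigma$ gives $\lambda_{S(\sigma)}=0$, a contradiction.

The three steps give $\dim W=|\mathcal R|=|\mathcal S|$. With Lemma 2, this proves Theorem 1. $\qquad\blacksquare$

Step 3 also explains the cogirth condition. It says that every flat of $N$ is a flat of $U_{k,n}$, and this is what makes $c_N$ balanced.

## 4. Proof of Lemma 2

The *support* of a monomial is the collection of sets $F$ for which $x_F$ divides it. For a space $V$ of forms, write $(V)_d$ for the degree $d$ part of the ideal that $V$ generates in $P$. For a nonempty flag $\sigma=\{F_1\subsetneq\dots\subsetneq F_s\}$, put

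$$
x_\sigma=x_{F_1}\cdots x_{F_s},\qquad
X_\sigma=\operatorname{span}\{x_G:G\notin\sigma\},\qquad
Y_\sigma=\operatorname{span}\{y_a:a\notin F_1\}.
$$

If $a\in F_{t+1}\setminus F_t$, then $y_a\equiv x_{F_1}+\dots+x_{F_t}$ modulo $X_\sigma$. These $s$ sums form a basis of $P_1/X_\sigma$. Consequently

$$
X_\sigma+Y_\sigma=P_1,\qquad
X_\sigma\cap Y_\sigma=\operatorname{span}\{y_b-y_a: a,b\text{ in a common gap of }\sigma\}. \tag{5}
$$

By the definition of $A$, a linear functional on $A^m$ is a functional $\varphi$ on $P_m$ with two properties. First, it kills every monomial whose support is not a flag. Second, for every nonempty flag $\sigma$ with $d=m-|\sigma|\ge1$,

$$
\varphi(x_\sigma f)=0\qquad\text{for all }f\in(Y_\sigma)_d. \tag{6}
$$

Likewise, multiplication by $x_\varnothing$ identifies functionals on $\underline A^{m-1}$ with functionals on $x_\varnothing P_{m-1}$ having the same two properties, where now $\varnothing\in\sigma$. So the following argument covers both parts.

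Given $\varphi$, put $c(\sigma)=\varphi(x_\sigma)$ for each $m$-flag $\sigma$. This weight is balanced, since (2) reads $\varphi(x_\tau(y_b-y_a))=0$.

Conversely, we show that a balanced weight $c$ comes from exactly one $\varphi$. The weight prescribes $\varphi$ on the monomials whose support is an $m$-flag. We define $\varphi$ on the monomials whose support is a shorter flag $\sigma$ by downward induction on $|\sigma|$, arranging (6) at each stage.

Write $X=X_\sigma$, $Y=Y_\sigma$ and $d=m-|\sigma|$. The values already assigned on larger supports define a functional $\psi(f)=\varphi(x_\sigma f)$ on $(X)_d$. Our task is to extend $\psi$ to $P_d$ so that it vanishes on $(Y)_d$. By (5), $P_d=(X)_d+(Y)_d$. So there is at most one such extension, and it exists provided that $\psi$ vanishes on $(X)_d\cap(Y)_d$.

- If $d=1$, this is the balancing condition (2), by (5).
- If $d\ge2$, choose a basis of $P_1$ that is the union of a basis of $X$ and a basis of $Y$. In these coordinates $(X)$ and $(Y)$ are monomial ideals, and every variable lies in $X$ or $Y$. A monomial of degree at least $2$ in both ideals therefore has one factor in $X$ and another in $Y$. Hence
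$$
(X)_d\cap(Y)_d=\sum_{G\notin\sigma}x_G\,(Y)_{d-1}.
$$
The functional $\psi$ vanishes on each summand. This is clear if $\sigma\cup\{G\}$ is not a flag. Otherwise it follows from (6) for $\sigma\cup\{G\}$, since $Y\subseteq Y_{\sigma\cup\{G\}}$.

Thus $\varphi\mapsto c$ is an isomorphism onto $W$. $\qquad\blacksquare$

## 5. Hoster's explicit formulas

Theorem 1 is now proved. The expansions in [Ho] follow by counting reduced pairs in two ways.

For $I\subseteq[n]$, let $p_1<\dots<p_s$ be the positions $p\geq1$ with $p\notin I$ and $p+1\in I$. In Hoster's notation,

$$
\binom n{\Delta I}=\frac{n!}{p_1!\,(p_2-p_1)!\cdots(n-p_s)!},
$$

which is $1$ if $s=0$. Let $\mathsf{nc}(k-1)$ be the family of subsets of $[k-1]$ with no two consecutive elements. Let $\mathrm E(n,D)$ be the number of permutations of $[n]$ with descent set $D$.

**Corollary 3** ([Ho]). *We have*

$$
\begin{aligned}
\mathrm H_{U_{k,n}}(x)&=\sum_{I\subseteq[k]}\binom n{\Delta I}x^{|I|}
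=\sum_{D\in\mathsf{nc}(k-1)}\mathrm E(n,D)\,x^{|D|}(1+x)^{k-2|D|},\\
\underline{\mathrm H}_{U_{k,n}}(x)&=\sum_{1\in I\subseteq[k]}\binom n{\Delta I}x^{|I|-1}
=\sum_{\substack{D\in\mathsf{nc}(k-1)\\ 1\notin D}}\mathrm E(n,D)\,x^{|D|}(1+x)^{k-1-2|D|}.
\end{aligned}
$$

*In these formulas $\mathrm E(n,D)=\sum_u\binom{n-u_k}{k-u_k}$, summed over the permutations $u$ of $[k]$ with descent set $D$.*

*Moreover, the number of Schubert matroids on $E$ of rank $m\ge1$, with $\ell$ loops and cogirth $n+1-k$, is $\sum_I\binom n{\Delta I}$, summed over the $m$-sets $I$ with $\min I=\ell+1$ and $\max I=k$.*

*Proof.* Equality holds throughout (1), so the coefficients of both polynomials count reduced pairs. This includes $m=0$, where the only reduced pair is $(\mathrm{id},\varnothing)$.

Fix $I$. Then $(w,I)$ is reduced exactly when $w$ increases on each block cut out by $p_1,\dots,p_s$. There are $\binom n{\Delta I}$ such $w$. This gives the first expansion in each line.

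Instead fix $w$, with descent set $D$. Then $I\subseteq[k]$ must avoid $D$ and contain $D+1$. This is possible exactly when $D\in\mathsf{nc}(k-1)$, and the other $k-2|D|$ positions are then free. Requiring $1\in I$ forces $1\notin D$ and uses up one free position. This gives the second expansion in each line.

If $D\subseteq[k-1]$, then $w_k<\dots<w_n$. So $w$ is determined by the set $T=\{w_1,\dots,w_k\}$ and by the permutation $u$ of $[k]$ recording the relative order of $w_1,\dots,w_k$. The permutation $u$ has descent set $D$. The only condition on $T$ is that its $u_k$-th smallest element be smaller than every element outside $T$, that is, $[u_k]\subseteq T$. This leaves $\binom{n-u_k}{k-u_k}$ choices.

Finally, the injection of Step 2 is a bijection. By Section 2, applied for every $k$, the matroid $S(w,I)$ has $\min I-1$ loops and cogirth $n+1-\max I$. This gives the last claim. $\qquad\blacksquare$
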